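\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\Lo}{\mathbb{L}_{\omega_1,\omega}}
\newcommand{\pcl}{\operatorname{pcl}}
\newcommand{\qftp}{\operatorname{qftp}}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ba}{\bar a}
\newcommand{\bb}{\bar b}
\newcommand{\bc}{\bar c}
\newcommand{\bd}{\bar d}
\newcommand{\bx}{\bar x}
\newcommand{\bw}{\bar w}
\newcommand{\bz}{\bar z}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\ca}{\mathcal{A}}

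\title{Categoricity in $\aleph_1$ for universal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that a universal $\Lo$-sentence categorical in $\aleph_1$ is categorical in every uncountable cardinal, and that a universal sentence with at least one but fewer than $2^{\aleph_1}$ models of size $\aleph_1$ has arbitrarily large models. We deduce that $\aleph_1$-categoricity is absolute for universal sentences, and we transfer the results to locally multipresentable categories.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By Morley's theorem, a countable first-order theory categorical in $\aleph_1$ is categorical in all uncountable cardinals. Shelah \cite{sh87} proved a version for $\Lo$, assuming categoricity in every $\aleph_n$ and $2^{\aleph_n}<2^{\aleph_{n+1}}$ for all $n$. Categoricity in finitely many $\aleph_n$ does not suffice \cite{hs}, and little is known about what categoricity in $\aleph_1$ alone implies in ZFC. In particular, it is a long-standing problem whether $\aleph_1$-categoricity of an $\Lo$-sentence is absolute \cite{bal12,bls24}. For abstract elementary classes (AECs) it is not: an example of Shelah is categorical in $\aleph_1$ under Martin's axiom with $2^{\aleph_0}>\aleph_1$, but not under $2^{\aleph_0}<2^{\aleph_1}$, and it has no model larger than the continuum \cite[Chapter 17]{bal09}.

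More is known for universal classes. Vasey \cite{vas17} proved eventual categoricity for them, and a proof for all AECs has recently been announced \cite{oai}. These theorems start from a very large cardinal. Hyttinen and Kangas \cite{hk} can start from a regular cardinal above $\aleph_1$, if arbitrarily large models are given. Vasey \cite{vas18} can start, in ZFC, from an end segment of the cardinals below $\beth_\omega$. The result closest to ours is due to Mazari-Armida and Vasey \cite[3.3]{mav}. They assume that $2^{\aleph_0}<2^{\aleph_1}$ and that the universal sentence $\psi$ is categorical in $\aleph_0$. They show that if $1\le I(\psi,\aleph_1)<2^{\aleph_1}$, then $\psi$ has arbitrarily large models and its categoricity transfers between any two uncountable cardinals. This leaves open whether the upward Morley theorem from $\aleph_1$ holds for universal sentences without either assumption.

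We show that it does.

\begin{thm}\label{main}
Let $\psi$ be a universal $\Lo$-sentence.
\begin{enumerate}
\item If $1\le I(\psi,\aleph_1)<2^{\aleph_1}$, then $\psi$ has arbitrarily large models.
\item If $\psi$ is categorical in $\aleph_1$, then it is categorical in every uncountable cardinal.
\item Categoricity of $\psi$ in $\aleph_1$ is a $\Sigma^1_2$ property of a code for $\psi$. In particular, it cannot be changed by forcing.
\end{enumerate}
\end{thm}

These are Theorems \ref{few} and \ref{categ} and Corollary \ref{absolute}. The third part solves the absoluteness problem for universal sentences. We do not solve it for arbitrary ones.

In a universal class, an embedding is determined on the closure of a set by its values on the set. (Lieberman, Rosick\'y, and Vasey \cite{lrv} single out universal classes, among AECs with a closure operator, by the same property.) We use this rigidity in two ways. First, coherent finite pieces glue to a unique model (Lemma \ref{glue}), with no amalgamation required. Second, the type of any tuple in a model is computed from the type of finitely many generators. The two uses give a model generated by a Cantor set in which all types vary continuously.

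The main new ingredient is a partition lemma (Lemma \ref{partition}), which thins this Cantor set so that disjoint clopen parts have only finitely many types of bounded complexity in common. An embedding between two of the resulting submodels then produces indiscernibles (Theorem \ref{dichotomy}). This takes the place of the weak diamond.

The Cantor set is built from the pseudo-minimal types of Baldwin, Laskowski, and Shelah \cite{bls16}, by a splitting argument that we adapt from Baldwin and Laskowski \cite{bl}; see also \cite{sh522}. The partition lemma rests on a theorem of Blass \cite{blass}, and Lemma \ref{lindstrom} is an infinitary form of Lindstr\"om's test \cite{lind}. In the last section we use \cite{lrv} to translate Theorem \ref{main} into category theory.

All vocabularies are countable and finitary, and all tuples are finite. We write $I(\psi,\lambda)$ for the number of models of $\psi$ of cardinality $\lambda$ up to isomorphism, $\gen{A}$ for the substructure generated by $A$, and $\qftp(\ba)$ for the quantifier-free type of $\ba$. We assume familiarity with the basic model theory of $\Lo$, as in \cite{bal09}.

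\section{Universal classes and atomic models}

An $\Lo$-sentence is \emph{universal} if it is a countable conjunction of sentences $\forall\bx\,\theta$ with $\theta$ quantifier-free. Its models form a \emph{universal class}, that is, a class closed under isomorphisms, substructures, and directed unions.

\begin{lem}\label{glue}
Let $K$ be a universal class and $X$ a nonempty set. Suppose that each tuple $\bar\xi$ of distinct elements of $X$ is assigned a complete quantifier-free type $p_{\bar\xi}$ realized in $K$, compatibly with permutations and passage to subtuples. Then there is $N=\gen{x_\xi:\xi\in X}$ in $K$ in which $x_{\bar\xi}$ realizes $p_{\bar\xi}$ for all $\bar\xi$. It is unique up to an isomorphism respecting the generators.
\end{lem}
\begin{proof}
Each $p_{\bar\xi}$ determines a member of $K$ with distinguished generators. An inclusion of tuples induces an embedding between these members. Such embeddings are determined by their values on the generators, so they form a directed system. Let $N$ be its colimit. Uniqueness is clear.
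\end{proof}

\begin{defin}
An \emph{indiscernible type} for $K$ is a sequence $(q_k)_{1\le k<\omega}$ of complete quantifier-free types, where $q_k$ is realized in $K$ by a $k$-tuple of distinct elements whose subtuples of each length $l\ge1$, taken in increasing order, realize $q_l$.
\end{defin}

\begin{remark}\label{em}
Given an indiscernible type and a linear order $J$, Lemma \ref{glue} yields a model $\EM(J)\in K$ generated by distinct elements $x_j$, $j\in J$, whose increasing $k$-tuples realize $q_k$. So $K$ has models of all uncountable cardinalities.

Moreover, $\EM(\omega_1)$ realizes only countably many quantifier-free types over each countable subset. Indeed, such a subset lies in $\gen{x_j:j<\delta}$ for some $\delta<\omega_1$, and the type of $t(x_{j_1},\dots,x_{j_n})$ over this substructure, for $j_1<\dots<j_n$, is determined by $t$ and by those $j_i$ that are below $\delta$.
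\end{remark}

The following is due to Keisler and Shelah; see \cite[Chapter 6]{bal09}.

\begin{fact}\label{small}
Let $\psi\in\Lo$ satisfy $1\le I(\psi,\aleph_1)<2^{\aleph_1}$. Then $\psi$ has a model $M$ of size $\aleph_1$ realizing only countably many $\Lo$-types over the empty set. Expand $M$ by predicates for these types, each of which is $\Lo$-definable, and let $T$ be the first-order theory of the expansion. The atomic models of $T$ are exactly the corresponding expansions of the structures that are $\mathbb{L}_{\infty,\omega}$-equivalent to $M$.
\end{fact}

We identify an atomic model of $T$ with its reduct. The words ``complete type'' and ``elementary'', and the notation $\bc\equiv_B\bd$, refer to $T$. Quantifier-free types and generated substructures always refer to the original vocabulary.

For a finite subset $B$ of an atomic model, the \emph{pseudo-algebraic closure} $\pcl(B)$ is the intersection of all elementary submodels containing $B$. It is countable, and whether $c\in\pcl(B)$ depends only on the complete type of $Bc$ \cite{bls16}. We use the following consequence of the main theorem of \cite{bls16}, the density of pseudo-minimal types.

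\begin{fact}\label{bls}
Suppose that a countable complete theory has at least one and fewer than $2^{\aleph_1}$ atomic models of size $\aleph_1$. Then there are a tuple $\ba$ in an atomic model and a complete formula $\varphi(x,\ba)$, whose solutions lie outside $\pcl(\ba)$, with the following exchange property. For all finite $B\supseteq\ba$ and all solutions $c,d$ of $\varphi(x,\ba)$, if $c\in\pcl(Bd)\setminus\pcl(B)$, then $d\in\pcl(Bc)$.
\end{fact}

\begin{hyp}\label{hyp}
The sentence $\psi$ is universal, $1\le I(\psi,\aleph_1)<2^{\aleph_1}$, and $K$ is the class of its models. The theory $T$ is as in Fact \ref{small}, $\fM$ is its countable atomic model, and $\ba\in\fM$ and $\varphi$ are as in Fact \ref{bls}. We write $D$ for the set defined by $\varphi(x,\ba)$.
\end{hyp}

A tuple $(c_1,\dots,c_n)$ from $D$ is \emph{independent over} a finite set $B\supseteq\ba$ if $c_i\notin\pcl(Bc_1\dots c_{i-1})$ for all $i$. By exchange, this is independence in a pregeometry on $D$. It is therefore preserved under permutations and passage to subtuples.

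\begin{lem}\label{ext}
Assume Hypothesis \ref{hyp} and work in $\fM$. If $\ba\subseteq B\subseteq B'$ are finite and $\bc$ is independent over $B$, then some $\bc'\equiv_B\bc$ is independent over $B'$.
\end{lem}
\begin{proof}
First let $\bc$ be a single element $c$. Pick $\fM_0\preceq\fM$ containing $B$ but not $c$. The type of $B'$ over $B$ is isolated, so it is realized in $\fM_0$. By homogeneity, some automorphism $\sigma$ of $\fM$ fixes $B$ and maps $B'$ into $\fM_0$. Then $c\notin\pcl(\sigma B')$, and $\sigma^{-1}(c)$ is as required.

For a tuple $\bc_0c$, choose $\bc_0'$ by induction and $c^*$ with $\bc_0'c^*\equiv_B\bc_0c$. Now apply the first case to $c^*$ and the sets $B\bc_0'\subseteq B'\bc_0'$.
\end{proof}

\section{Perfect sets of generators}

Order $2^\omega$ lexicographically. We identify a set $u\in[2^\omega]^k$ with its increasing enumeration, and topologize $[2^\omega]^k$ accordingly.

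\begin{defin}
A \emph{perfect family} in $K$ is a family $(x_\eta)_{\eta\in2^\omega}$ of distinct elements of a member of $K$ such that, for each $k\ge1$, the map $u\mapsto\qftp(x_u)$ is locally constant on $[2^\omega]^k$.
\end{defin}

We will twice build a Cantor set by splitting one node at a time. Let $S_0$ consist of the empty sequence. Given $S_n\subseteq2^{<\omega}$, pick $s_n\in S_n$ of minimal length, and obtain $S_{n+1}$ by replacing $s_n$ with its two immediate successors $s_n0$ and $s_n1$. Each $\eta\in2^\omega$ extends a unique node $\eta[n]\in S_n$, and every node of $2^{<\omega}$ is eventually split.

\begin{lem}\label{perfect}
Assume Hypothesis \ref{hyp}. Then $K$ has a perfect family. Suppose in addition that $\fM$ satisfies:
\begin{itemize}
\item[$(\dagger)$] For all finite $B\supseteq\ba$ and $c\in D\setminus\pcl(B)$, there are a finite $B'\supseteq B$ and $c_0,c_1\notin\pcl(B')$ such that $c_0\equiv_Bc_1\equiv_Bc$ and $c_0,c_1$ have different quantifier-free types over $B'$.
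\end{itemize}
Then some member of $K$ of size $\aleph_1$ realizes uncountably many quantifier-free types over a countable subset.
\end{lem}
\begin{proof}
We build finite sets $\ba=B_0\subseteq B_1\subseteq\dots$ in $\fM$, and tuples $\bc^n=(c^n_s)_{s\in S_n}$ from $D$ with $\bc^n$ independent over $B_n$, such that:
\begin{itemize}
\item[$(*)$] For $i<2$, if we delete the coordinate $s_n(1-i)$ from $\bc^{n+1}$ and rename $s_ni$ to $s_n$, the result has the same complete type over $B_n$ as $\bc^n$.
\end{itemize}
Start with any element of $D$. Given $B_n$ and $\bc^n$, let $c:=c^n_{s_n}$, let $\bd$ list the other coordinates, and let $B:=B_n\bd$. Choose a finite $B_{n+1}\supseteq B$ and $c_0,c_1\notin\pcl(B_{n+1})$ with $c_0\equiv_Bc_1\equiv_Bc$. If $(\dagger)$ holds, choose them with different quantifier-free types over $B_{n+1}$. Otherwise take $B_{n+1}:=B$ and $c_0=c_1=c$.

By Lemma \ref{ext}, we may move $c_1$ over $B_{n+1}$ so that $c_1\notin\pcl(B_{n+1}c_0)$. Then $\bd c_0c_1$ is independent over $B_n$, so $\bd$ is independent over $B_nc_0c_1$. By the same lemma, there is $\bd'\equiv_{B_nc_0c_1}\bd$ that is independent over $B_{n+1}c_0c_1$. Let $\bc^{n+1}$ consist of $c_0$, $c_1$ and $\bd'$, with $c_i$ at the node $s_ni$. This tuple is independent over $B_{n+1}$. Condition $(*)$ holds because $c_i\bd'\equiv_{B_n}c_i\bd\equiv_{B_n}c\bd$.

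Let $A:=\bigcup_nB_n$. Given $l<\omega$ and distinct $\eta_1,\dots,\eta_k\in2^\omega$, take $n\ge l$ such that the nodes $\eta_i[n]$ are distinct, and consider
\[
\qftp\bigl(B_l,\,c^n_{\eta_1[n]},\dots,c^n_{\eta_k[n]}\bigr).
\]
By $(*)$, this type does not depend on $n$. So these types are compatible, and they are realized in $\fM\in K$. Lemma \ref{glue} gives a member of $K$ generated by a copy of $A$ and elements $x_\eta$ that realize them. The $x_\eta$ are distinct, and the type of $(x_{\eta_1},\dots,x_{\eta_k})$ depends only on the nodes $\eta_i[n]$. Thus they form a perfect family.

Assume $(\dagger)$. If $\eta$ and $\nu$ split at $s_n$, then $x_\eta$ and $x_\nu$ have different quantifier-free types over $B_{n+1}$. So the substructure generated by $A$ and any $\aleph_1$ of the $x_\eta$ is as required.
\end{proof}

\section{Indiscernibles or many models}

Perfect sets are always nonempty. We use the following partition theorem.

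\begin{fact}[\cite{blass}]\label{blass}
If $k\ge1$ and $[2^\omega]^k$ is partitioned into finitely many open sets, then there is a perfect $R\subseteq2^\omega$ such that $[R]^k$ meets at most $(k-1)!$ of them.
\end{fact}

For a function $G$ on $[2^\omega]^k$ and $A\subseteq2^\omega$, write $G[A]$ for the set of values of $G$ on $[A]^k$.

\begin{lem}\label{partition}
For $j<\omega$, let $k_j\ge1$ and let $G_j$ be a locally constant function on $[2^\omega]^{k_j}$. There is a perfect $P\subseteq2^\omega$ such that
\[
G_i[P\cap U]\cap G_j[P\setminus U]
\]
is finite for all $i,j<\omega$ and all clopen $U\subseteq2^\omega$.
\end{lem}
\begin{proof}
A \emph{configuration} is a finite family $\bar Q=(Q_s)_{s\in S}$ of pairwise disjoint perfect sets. A \emph{shrinking} of it is a configuration $(Q'_s)_{s\in S}$ with $Q'_s\subseteq Q_s$ for all $s$. A \emph{problem for $G_j$} is a family $(m_s)_{s\in S}$ of natural numbers with sum $k_j$. Its \emph{instances} in $\bar Q$ are the sets $u\in[2^\omega]^{k_j}$ with $|u\cap Q_s|=m_s$ for all $s$, and its \emph{values} are the values of $G_j$ on the instances. A value is \emph{persistent} if it is a value of the problem in every shrinking. Persistent values remain persistent after shrinking.

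We claim that a problem for $G_j$ has at most $(k_j-1)!$ persistent values. Let $C$ be a finite set of persistent values. Order $S$ and fix homeomorphisms $h_s:2^\omega\to Q_s$. Given $v\in[2^\omega]^{k_j}$, cut $v$ into consecutive blocks $v_s$ of sizes $m_s$. Color $v$ by $G_j(\bigcup_sh_s[v_s])$ if this value is in $C$, and by one extra color otherwise. Take $R$ from Fact \ref{blass}, and choose perfect subsets $R_s$ of $R$ such that $R_s$ lies entirely below $R_{s'}$ when $s<s'$. In the shrinking $(h_s[R_s])_{s\in S}$, at most $(k_j-1)!$ members of $C$ occur as values. This proves the claim.

Call a problem \emph{settled} in $\bar Q$ if no shrinking gives it a new persistent value. By the claim, we can settle any problem by shrinking. It then stays settled, with the same persistent values, in every further shrinking. Consequently, any finitely many values that are not persistent for a settled problem can be removed from its values by shrinking, one at a time.

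We now build configurations $(Q^n_s)_{s\in S_n}$ and finite sets $F_n$. Begin stage $0$ with the single piece $2^\omega$. Begin stage $n+1$ by replacing $Q^n_{s_n}$ with two disjoint perfect subsets of it. At stage $n$, call the problems for $G_0,\dots,G_n$ \emph{active}. There are finitely many of them. Proceed as follows:
\begin{enumerate}
\item Shrink so that all pieces have diameter at most $2^{-n}$ and all active problems are settled.
\item Let $F_n$ consist of the persistent values of all active problems, together with the elements of $F_{n-1}$ if $n>0$.
\item Shrink so that every value of an active problem that lies in $F_n$ is persistent for that problem.
\end{enumerate}
The set $P:=\bigcap_n\bigcup_{s\in S_n}Q^n_s$ is perfect.

Fix $i$, $j$ and $U$. Choose $m\ge i,j$ such that each piece at stage $m$ is contained in $U$ or disjoint from $U$. We show that the intersection in the statement is contained in $F_m$. Let $c=G_i(u)=G_j(v)$, where $u\subseteq P\cap U$ and $v\subseteq P\setminus U$. At a late enough stage, the points of $u$ lie in distinct pieces and $G_i$ is constant on the instances of the corresponding problem. So $c\in F_n$ for some $n$. Take the least such $n$, and suppose that $n>m$.

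The piece that was split at the start of stage $n$ misses $u$ or misses $v$. By symmetry, say that it misses $v$. Consider the problem for $G_j$ of which $v$ is an instance at stage $n$. By (3), $c$ is persistent for it. This problem involves only nodes of $S_{n-1}$, and it was already active and settled at stage $n-1$. Since then its pieces have only been shrunk. So $c$ was persistent at stage $n-1$, and $c\in F_{n-1}$. This contradicts the choice of $n$.
\end{proof}

\begin{thm}\label{dichotomy}
Let $K$ be a universal class with a perfect family. Either $K$ has an indiscernible type, or for every $\lambda$ with $\aleph_1\le\lambda\le2^{\aleph_0}$ it has $2^\lambda$ models of size $\lambda$, none of which embeds in another.
\end{thm}
\begin{proof}
Let $(x_\eta)_{\eta\in2^\omega}$ be a perfect family. For nonempty $X\subseteq2^\omega$, put $N_X:=\gen{x_\eta:\eta\in X}$. For $k\ge1$ and a tuple $\bar t$ of terms in the variables $v_1,\dots,v_k$, define
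\[
G_{k,\bar t}(u):=\qftp(\bar t(x_u))\qquad(u\in[2^\omega]^k).
\]
This type is determined by $\qftp(x_u)$, so $G_{k,\bar t}$ is locally constant. Apply Lemma \ref{partition} to these countably many functions to get $P$.

Suppose that $X,X'\subseteq P$ are nonempty, that $X\setminus X'$ is uncountable, and that $g:N_X\to N_{X'}$ is an embedding. We show that $K$ has an indiscernible type. For $\eta\in X\setminus X'$, write $g(x_\eta)=t_\eta(x_{u_\eta})$, where $t_\eta$ is a term and $u_\eta\subseteq X'$ is finite and nonempty. As $\eta\notin u_\eta$, some clopen set $U_\eta$ contains $\eta$ and misses $u_\eta$. There are only countably many terms and clopen sets. So there is a countably infinite $Z\subseteq X\setminus X'$ on which $t_\eta$, $|u_\eta|$ and $U_\eta$ take constant values $t$, $m$ and $U$.

Fix $k$, let $\eta_1,\dots,\eta_k\in Z$ be distinct, and let $p:=\qftp(x_{\eta_1},\dots,x_{\eta_k})$. Then $p\in G_{k,\bar s}[P\cap U]$, where $\bar s$ is one of the permutations of $v_1,\dots,v_k$. But $p$ is also the type of $(g(x_{\eta_1}),\dots,g(x_{\eta_k}))$, and $\bigcup_iu_{\eta_i}\subseteq P\setminus U$. Hence $p\in G_{l,\bar t}[P\setminus U]$, where $l\le km$ and $\bar t$ consists of $k$ copies of $t$ with variables substituted from among $v_1,\dots,v_l$. There are finitely many such $\bar s$, $l$ and $\bar t$. By the choice of $P$, there are only finitely many possibilities for $p$.

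Enumerate $Z$ in order type $\omega$. By Ramsey's theorem, there are infinite sets $Z\supseteq Z_1\supseteq Z_2\supseteq\dots$ such that all $k$-tuples from $Z_k$ that increase in this enumeration index tuples of one type $q_k$. Then $(q_k)_{k\ge1}$ is an indiscernible type.

Now suppose that $K$ has no indiscernible type, and let $\aleph_1\le\lambda\le2^{\aleph_0}$. Choose pairwise disjoint sets $X_\alpha\subseteq P$ of size $\lambda$, for $\alpha<\lambda$. Choose $2^\lambda$ subsets $W$ of $\lambda$, none contained in another. By the above, the models $N_{\bigcup_{\alpha\in W}X_\alpha}$ are as required.
\end{proof}

\begin{thm}\label{few}
If $\psi$ is a universal $\Lo$-sentence and $1\le I(\psi,\aleph_1)<2^{\aleph_1}$, then its class of models has an indiscernible type. In particular, $\psi$ has arbitrarily large models.
\end{thm}
\begin{proof}
Combine Lemma \ref{perfect}, Theorem \ref{dichotomy} for $\lambda=\aleph_1$, and Remark \ref{em}.
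\end{proof}

\section{Categoricity and absoluteness}

We first show that categoricity makes uncountable substructures elementary.

\begin{lem}\label{lindstrom}
Let $K$ be a universal class categorical in $\aleph_1$. Every inclusion $N\subseteq N'$ between members of $K$ of size $\aleph_1$ preserves and reflects all $\Lo$-formulas.
\end{lem}
\begin{proof}
In this proof, a model is a member of $K$ of size $\aleph_1$. We argue by induction on formulas. Only the existential quantifier needs attention. Suppose that the claim holds for $\theta(y,\bx)$, so that $\exists y\,\theta$ passes from models to their extensions. Call a model $N$ \emph{closed} if, for all $\bb\in N$, it satisfies $\exists y\,\theta(y,\bb)$ whenever some model extending it does. We must show that all models are closed. By categoricity, it suffices to find one that is.

Given a model $N$, list its tuples as $(\bb_\alpha)_{\alpha<\omega_1}$. Build a continuous chain of models $(N_\alpha)_{\alpha\le\omega_1}$ starting at $N$, where $N_{\alpha+1}\models\exists y\,\theta(y,\bb_\alpha)$ if some model extending $N_\alpha$ satisfies this formula. Put $N^+:=N_{\omega_1}$. For $\bb\in N$, if a model extending $N^+$ satisfies $\exists y\,\theta(y,\bb)$, then so does $N^+$. Hence the union of $N\subseteq N^+\subseteq N^{++}\subseteq\dots$ is closed.
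\end{proof}

Next we describe a family of sentences whose categoricity can be read off from their form.

\begin{defin}\label{basis}
Let $\bz$ be a tuple of variables. For $n<\omega$, let $\gamma_n(\bz,x_1,\dots,x_n)$ be an $\Lo$-formula and let $p_n(\bz,x_1,\dots,x_n)$ be a complete quantifier-free type. Relative to a value of $\bz$, call an $n$-tuple \emph{generic} if it satisfies $\gamma_n$. The associated \emph{basis sentence} is the $\Lo$-sentence saying that there is $\bz$ such that:
\begin{enumerate}
\item The empty tuple is generic, permutations and subtuples of generic tuples are generic, and every generic tuple extends to a longer one.
\item If $\bx$ is a generic $n$-tuple, then its entries are distinct and $\bz\bx$ realizes $p_n$.
\item Every element is the value of a term applied to $\bz$ and to generic elements.
\item If $\bx$ and $y$ are generic but $\bx y$ is not, then there are $l<\omega$ and a term $t$ such that $y=t(\bz,\bx,\bw)$ for all $\bw$ of length $l$ for which $\bx\bw$ is generic.
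\end{enumerate}
\end{defin}

\begin{lem}\label{basis-categ}
Any two models of a basis sentence that have the same uncountable cardinality are isomorphic.
\end{lem}
\begin{proof}
Let $N$ be an uncountable model, with witness $\bz$. Call a set generic if every tuple of distinct elements from it is generic. By (1) and (2) there is an infinite generic set. Extend it to a maximal generic set $Y$.

If $y\notin Y$ is a generic element, then by maximality $\bx y$ is not generic for some tuple $\bx$ of distinct elements of $Y$. Applying (4) with $\bw$ taken from $Y\setminus\bx$ gives $y\in\gen{\bz Y}$. By (3), $N=\gen{\bz Y}$, and so $|Y|=|N|$. By (2) and the uniqueness in Lemma \ref{glue}, the isomorphism type of $N$ depends only on $|Y|$.
\end{proof}

\begin{thm}\label{categ}
For a universal $\Lo$-sentence $\psi$, the following are equivalent:
\begin{enumerate}
\item $\psi$ is categorical in $\aleph_1$.
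\item $\psi$ has an uncountable model, and some basis sentence holds in all its uncountable models.
\item $\psi$ is categorical in every uncountable cardinal.
\end{enumerate}
\end{thm}
\begin{proof}
Trivially, (3) implies (1). Assume (2). The L\"owenheim--Skolem theorem and Lemma \ref{basis-categ} give (1). By Theorem \ref{few}, $\psi$ then has models of all uncountable cardinalities, and Lemma \ref{basis-categ} gives (3).

Now assume (1), and adopt Hypothesis \ref{hyp}. By Theorem \ref{few}, every model of size $\aleph_1$ is isomorphic to $\EM(\omega_1)$. By Remark \ref{em} and Lemma \ref{perfect}, condition $(\dagger)$ fails. Let $B$ and $c$ witness the failure. Replace $\ba$ by an enumeration of $B$, and $\varphi$ by a formula isolating the type of $c$ over $B$. Hypothesis \ref{hyp} still holds. In addition, for every finite $B'\supseteq\ba$, all elements of $D\setminus\pcl(B')$ now have the same quantifier-free type over $B'$. We claim more generally:
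\begin{itemize}
\item[$(\ddagger)$] For every finite $B'\supseteq\ba$ and every $n$, all $n$-tuples from $D$ that are independent over $B'$ have the same quantifier-free type over $B'$.
\end{itemize}
Given two such tuples $\bc$ and $\bd$, use Lemma \ref{ext} to find an $n$-tuple $\bar e$ independent over $B'\bc\bd$. Change $\bc$ into $\bar e$ one coordinate at a time. At each step, both the old and the new entry lie outside the pseudo-algebraic closure of $B'$ and the other entries, so the quantifier-free type is unchanged. The same applies to $\bd$. This proves $(\ddagger)$ in $\fM$. It then holds in every atomic model containing $\ba$, since every complete type over $\ba$ realized there is realized in $\fM$.

Some elementary submodel $\fM_0$ of $\fM$ contains $\ba$ but not all of $D$. Every countable atomic model containing $\ba$ is isomorphic to $\fM_0$ over $\ba$, so it has a countable atomic elementary extension in which $D$ grows. Iterating $\omega_1$ times, we get an atomic model $M_1$ of size $\aleph_1$ in which $D$ is uncountable. Closures of finite sets are countable, so $D$ contains an uncountable set $Y$ independent over $\ba$. Let $M_2:=\gen{\ba Y}$. By Lemma \ref{lindstrom}, $M_2$ is an elementary submodel of $M_1$.

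Let $\gamma_n(\bz,\bx)$ say that $\bz$ has the complete type of $\ba$ and that $\bx$ is a tuple of solutions of $\varphi(x,\bz)$ independent over $\bz$. This is a countable disjunction of complete formulas, so it is expressible in $\Lo$. Let $p_n$ be the quantifier-free type of such tuples $\bz\bx$, which is unique by $(\ddagger)$. We check that $\ba$ witnesses the associated basis sentence $\chi$ in $M_2$.

Clauses (1)--(3) of Definition \ref{basis} are immediate. For clause (4), let $\bx$ and $y$ be generic with $\bx y$ not generic. Then $y\in\pcl(\ba\bx)$. Extend $\bx$ to an uncountable independent set $Y'$ in $M_2$. By Lemma \ref{lindstrom}, $\gen{\ba Y'}$ is an elementary submodel, so it contains $y$. Write $y=t(\ba,\bx,\bw)$, where $\bw$ lists distinct elements of $Y'\setminus\bx$. Let $\bw'$ be a tuple of the same length with $\bx\bw'$ generic. Since $y\in\pcl(\ba\bx)$, both $\bw$ and $\bw'$ are independent over $\ba\bx y$. By $(\ddagger)$, $y=t(\ba,\bx,\bw')$.

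Thus $\chi$ holds in the unique model of $\psi$ of size $\aleph_1$. By the L\"owenheim--Skolem theorem, $\psi\wedge\neg\chi$ has no uncountable model. This is (2).
\end{proof}

\begin{cor}\label{absolute}
For universal $\Lo$-sentences, categoricity in $\aleph_1$ is a $\Sigma^1_2$ property of a code for the sentence. It is therefore absolute between $V$, its forcing extensions, and its inner models of ZFC containing the code.
\end{cor}
\begin{proof}
By Keisler's completeness theorem for $\Lo(Q)$ \cite{kei}, having an uncountable model is a $\Sigma^1_1$ property of a code for an $\Lo$-sentence. Condition (2) of Theorem \ref{categ} says that $\psi$ has an uncountable model, and that some real codes a basis sentence $\chi$ for which $\psi\wedge\neg\chi$ has none. Being such a code is $\Pi^1_1$, so the condition is $\Sigma^1_2$. Since Theorem \ref{categ} is provable in ZFC, Shoenfield's theorem applies.
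\end{proof}

The transfer extends to universal classes that are not given by a sentence, provided that there are few types.

\begin{cor}\label{classes}
Let $K$ be a universal class categorical in $\aleph_1$. Suppose that its model of size $\aleph_1$ realizes only countably many quantifier-free types over the empty set. (This holds if $K$ is also categorical in $\aleph_0$.) Then $K$ is categorical in every uncountable cardinal.
\end{cor}
\begin{proof}
Let $\psi$ say that every tuple realizes one of these countably many types. This is a universal $\Lo$-sentence. Its models are directed unions of members of $K$, so they belong to $K$. Conversely, every tuple in an uncountable member of $K$ lies in a substructure of size $\aleph_1$, so that member satisfies $\psi$. Apply Theorem \ref{categ}. For the parenthetical claim, note that every tuple also lies in a countably infinite substructure.
\end{proof}

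\begin{example}
The assumption on types cannot be dropped. Let $M$ have universe $\omega_1$. Give it unary functions $f_n$ with $\{f_n(\alpha):n<\omega\}=\alpha$ for all $\alpha>0$ and $f_n(0)=0$, and unary predicates $P_n$ that separate points. Let $K$ be the class of structures that embed in $M$. The predicates make such embeddings unique, so $K$ is closed under directed unions and is a universal class. The only uncountable substructure of $M$ is $M$ itself. Hence $K$ is categorical in $\aleph_1$ and has no larger model.
\end{example}

\begin{remark}
In Theorem \ref{categ}, one cannot start from a larger cardinal and descend to $\aleph_1$. As in \cite{hk}, a disjoint union with a universal class of bounded size can add models in small cardinals without affecting the large ones.
\end{remark}

\section{Locally multipresentable categories}

Recall that a category is \emph{locally $\aleph_0$-multipresentable} if it is finitely accessible and has connected limits \cite{diers}, \cite[4.30]{ar}. An object has \emph{size} $\lambda$ if its presentability rank is $\lambda^+$. The Skolemization from \cite[5.8]{lrv} lets us apply Theorem \ref{main}. We need not assume that all morphisms are monomorphisms, since only isomorphism classes are counted.

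\begin{cor}
Let $\ck$ be a locally $\aleph_0$-multipresentable category whose finitely presentable objects form, up to equivalence, a countable category $\ca$. Count objects up to isomorphism.
\begin{enumerate}
\item If $\ck$ has at least one and fewer than $2^{\aleph_1}$ objects of size $\aleph_1$, then it has objects of every uncountable size.
\item If $\ck$ has exactly one object of size $\aleph_1$, then it has exactly one object of each uncountable size.
\end{enumerate}
\end{cor}
\begin{proof}
By \cite{diers}, $\ck$ is equivalent to the category of presheaves $F$ on $\ca$ with the following property: for each finite diagram $E$ in $\ca$, with multicolimit $(L_i)_{i\in I}$, the canonical map $\coprod_{i\in I}F(L_i)\to\lim FE$ is bijective. The $L_i$ can be taken in $\ca$, and $I$ is countable.

View such an $F$ as a structure with a unary predicate for each object of $\ca$ and a unary function for each morphism. For each $E$, add a function that sends a compatible tuple to its preimage. Outside its intended domain, let every function return its first argument. The resulting structures are the models of a universal $\Lo$-sentence. The expansion is unique, so isomorphism classes are preserved.

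Finally, since $\ca$ is countable, an object is $\lambda^+$-presentable for an infinite $\lambda$ exactly when its presheaf has at most $\lambda$ elements (see \cite[2.3.11]{mp}). So uncountable sizes agree with cardinalities, and Theorems \ref{few} and \ref{categ} apply.
\end{proof}

The next level in the hierarchy of \cite{lrv} consists of the AECs admitting intersections, which correspond to the locally polypresentable categories with monomorphisms. There the closure of a set may have nontrivial automorphisms over that set. Both Lemma \ref{glue} and the computation of types from generators in Theorem \ref{dichotomy} then break down.

\begin{question}
Let $\psi\in\Lo$ be categorical in $\aleph_1$. Suppose that its models, ordered by elementarity in a countable fragment containing $\psi$, admit intersections. Must $\psi$ be categorical in every uncountable cardinal?
\end{question}

\begin{thebibliography}{99}

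\bibitem{ar} J. Ad\'amek and J. Rosick\'y, \emph{Locally presentable and accessible categories}, Cambridge University Press, 1994.

\bibitem{bal09} J. T. Baldwin, \emph{Categoricity}, University Lecture Series, vol. 50, American Mathematical Society, 2009.

\bibitem{bal12} J. T. Baldwin, \emph{Amalgamation, absoluteness, and categoricity}, Proceedings of the 11th Asian Logic Conference, World Scientific, 2012, 22--50.

\bibitem{bl} J. T. Baldwin and M. C. Laskowski, \emph{Henkin constructions of models with size continuum}, Bull. Symb. Log. \textbf{25} (2019), 1--33.

\bibitem{bls16} J. T. Baldwin, M. C. Laskowski, and S. Shelah, \emph{Constructing many atomic models in $\aleph_1$}, J. Symb. Log. \textbf{81} (2016), 1142--1162.

\bibitem{bls24} J. T. Baldwin, M. C. Laskowski, and S. Shelah, \emph{When does $\aleph_1$-categoricity imply $\omega$-stability?}, Model Theory \textbf{3} (2024).

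\bibitem{blass} A. Blass, \emph{A partition theorem for perfect sets}, Proc. Amer. Math. Soc. \textbf{82} (1981), 271--277.

\bibitem{diers} Y. Diers, \emph{Cat\'egories localement multipr\'esentables}, Arch. Math. \textbf{34} (1980), 344--356.

\bibitem{hs} B. Hart and S. Shelah, \emph{Categoricity over $P$ for first order $T$ or categoricity for $\varphi\in\mathcal{L}_{\omega_1\omega}$ can stop at $\aleph_k$ while holding for $\aleph_0,\dots,\aleph_{k-1}$}, Israel J. Math. \textbf{70} (1990), 219--235.

\bibitem{hk} T. Hyttinen and K. Kangas, \emph{Categoricity and universal classes}, Math. Log. Q. \textbf{64} (2018); arXiv:1712.08532.

\bibitem{kei} H. J. Keisler, \emph{Logic with the quantifier ``there exist uncountably many''}, Ann. Math. Logic \textbf{1} (1970), 1--93.

\bibitem{lrv} M. Lieberman, J. Rosick\'y, and S. Vasey, \emph{Universal abstract elementary classes and locally multipresentable categories}, Proc. Amer. Math. Soc. \textbf{147} (2019); arXiv:1707.09005.

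\bibitem{lind} P. Lindstr\"om, \emph{On model-completeness}, Theoria \textbf{30} (1964), 183--196.

\bibitem{mp} M. Makkai and R. Par\'e, \emph{Accessible categories: the foundations of categorical model theory}, Contemporary Mathematics, vol. 104, American Mathematical Society, 1989.

\bibitem{mav} M. Mazari-Armida and S. Vasey, \emph{Universal classes near $\aleph_1$}, J. Symb. Log. \textbf{83} (2018); arXiv:1712.02880.

\bibitem{oai} OpenAI, \emph{Eventual categoricity for abstract elementary classes}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{sh87} S. Shelah, \emph{Classification theory for nonelementary classes I: the number of uncountable models of $\psi\in L_{\omega_1,\omega}$, Parts A and B}, Israel J. Math. \textbf{46} (1983), 212--273.

\bibitem{sh522} S. Shelah, \emph{Borel sets with large squares}, Fund. Math. \textbf{159} (1999), 1--50.

\bibitem{vas17} S. Vasey, \emph{Shelah's eventual categoricity conjecture in universal classes: Part II}, Selecta Math. \textbf{23} (2017); arXiv:1602.02633.

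\bibitem{vas18} S. Vasey, \emph{On categoricity in successive cardinals}, arXiv:1810.10061.

\end{thebibliography}

\end{document}
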